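\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\cA{{\mathcal{A}}}
\newcommand\cC{{\mathcal{C}}}
\newcommand\cM{{\mathcal{M}}}
\newcommand\cU{{\mathcal{U}}}
\newcommand\bR{{\mathbb{R}}}
\newcommand\oM{{\overline{\mathcal{M}}}}
\newcommand\oK{{\overline{K}}}
\newcommand\oi{{\widehat{\infty}}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\te{{\tilde e}}
\newcommand\tf{{\tilde f}}
\newcommand\tg{{\tilde g}}

\begin{document}

\title[The optimal fundamental theorem of chronogeometry]{A short proof of the optimal fundamental theorem of chronogeometry}
\author{Claude}
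\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 83A05, Secondary 47B49, 51B20, 51E12.}
\keywords{fundamental theorem of chronogeometry; coherency preserver; light cone; cross ratio}

\begin{abstract}
Mori and \v{S}emrl showed that an arbitrary self-map of the $4$-dimensional Minkowski spacetime which sends lightlike pairs to lightlike pairs is a similarity, or sends the complement of a point into a light cone, or sends the complement of a lightlike line into a lightlike line.
We give a short self-contained proof of this theorem and of its versions for closed intervals, for connected open sets, and for the compactified spacetime.
The proof works in every dimension $n\geq 4$.
We also show by an example that the theorem fails in dimension $3$, a case which they left open.
\end{abstract}

\maketitle

\tableofcontents

\part{Introduction and preliminaries}

\section{Introduction}

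\subsection{The result in brief}
The Minkowski spacetime $\cM_n$ is the space $\bR^n$ with the forms
\[
\ip{x}{y}=-x_1y_1-\dots-x_{n-1}y_{n-1}+x_ny_n,\qquad q(x)=\ip{x}{x}.
\]
Events $x,y$ are \emph{lightlike} if $q(x-y)=0$. The events lightlike to $x$ form the \emph{light cone} with vertex $x$, and a \emph{lightlike line} is a set $x+\bR e$ with $e\neq0$ and $q(e)=0$.
A \emph{similarity} is a map $x\mapsto cQx+a$, where $c>0$, $a\in\cM_n$, and $Q$ is a Lorentz transformation, that is, a linear map preserving $q$.
The fundamental theorem of chronogeometry is due to Alexandrov (see \cite{Al}, and also \cite{Ze}).

\begin{theorem}\label{ftc}
Let $\phi$ be a bijection of $\cM_4$ such that $x,y$ are lightlike exactly when $\phi(x),\phi(y)$ are. Then $\phi$ is a similarity.
\end{theorem}

Say that $\phi$ \emph{preserves lightlikeness} if $q(x-y)=0$ implies $q(\phi(x)-\phi(y))=0$.
Mori and \v{S}emrl \cite[Theorem 1.2]{MS} found what remains of Theorem \ref{ftc} when nothing else is assumed. Their theorem is the case $n=4$ of the following statement.

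\begin{theorem}\label{main}
Let $n\geq4$, and suppose that $\phi\colon\cM_n\to\cM_n$ preserves lightlikeness. Then at least one of the following is true.
\begin{enumerate}
\item $\phi$ is a similarity.
\item For some $r\in\cM_n$, the set $\phi(\cM_n\setminus\{r\})$ lies in a light cone.
\item For some lightlike line $\ell$, the set $\phi(\cM_n\setminus\ell)$ lies in a lightlike line.
\end{enumerate}
\end{theorem}

They deduce it from two results on maps defined on subsets of the compactified spacetime, their Theorems A and B.
Our aim is a short proof of all three theorems. It uses only linear algebra and elementary topology. In particular, it relies neither on Theorem \ref{ftc} nor on any result of \cite{MS}.

\subsection{Relation to earlier work}
The space $(\cM_4,q)$ is isometric to the space of $2\times2$ hermitian matrices with the determinant, and \cite{MS} is written in that language. Two special cases were known before. Huang and \v{S}emrl \cite{HS} treated maps that send distinct lightlike events to distinct lightlike events, and de Seguins Pazzis and \v{S}emrl \cite{SS} treated continuous maps.

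To our knowledge, the proof in \cite{MS} is the only earlier proof of the general case. It first establishes an identity theorem. It then proves Theorem A by approximation and Wigner's theorem. Finally it proves Theorem B, which concerns a closed interval, by distinguishing whether the images of the two end points are equal, distinct and lightlike, or not lightlike. The last case leads to five normal forms, and the other two are settled by examining how these forms can be combined on subintervals.

We look at one end point only. We place it, and its image, at infinity, and consider the map $\sigma$ induced on the sphere of light directions. There are two cases.
If $\sigma$ is constant off one direction, projection onto a line shows that the given map is degenerate.
Otherwise a certain group of dilations contains an interval of cross ratios, and so contains all dilations. Apart from a trivial alternative, this forces the map to be affine.
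Theorem B follows directly, and Theorem A and the identity theorem become corollaries.

Several ingredients are borrowed. From \cite{MS} we take the passage from closed intervals to larger sets by compactness (Subsection 5.2 there). We also take from Subsection 6.1 there the replacement of an interval by a closed cone, the functions $\alpha_e,\beta_e$ with their relation \eqref{rel}, and the idea of letting a ratio of inner products vary along a circle.
Induced maps on directions are used in \cite{SS}. Deriving additivity from lightlike parallelograms is classical, see \cite{Ze}. Composing projections between lines is a standard device for generalized polygons, whose homomorphisms are studied in \cite{BK}.

\subsection{Plan of the paper}
Section \ref{comp} recalls the compactification, and Section \ref{basic} contains four elementary lemmas.
In Section \ref{results} we state Theorems A and B and derive the other results, including Theorem \ref{main}, from Theorem B.
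Theorem B is proved in Section \ref{closed}.

\subsection{Other dimensions}
It is remarked in \cite[Subsection 1.4]{MS} that most of the arguments there carry over to $n\geq5$, and the case $n=3$ is left open.
We need $n\geq4$ only in Lemma \ref{cross}, and the restriction cannot be removed: Example \ref{three} shows that Theorem \ref{main} is false for $n=3$.
That example comes from a non-archimedean absolute value on $\bR$. We do not know whether all exceptions in dimension $3$ come from valuations.

\section{The compactification of $\cM_n$}\label{comp}

From now on $n\geq4$, except in Example \ref{three}, and $\cM=\cM_n$.

\subsection{Points and lines}
Equip $V=\cM\oplus\bR^2$ with the quadratic form $(x,h,k)\mapsto q(x)-hk$, of signature $(2,n)$.
Its isotropic one-dimensional subspaces $[x,h,k]$ form a compact connected real analytic manifold $\oM$.
Points $p,r\in\oM$ are \emph{coherent}, written $p\sim r$, if they are orthogonal. The \emph{cone} with vertex $p$ is $\cC_p=\{r\in\oM: r\sim p\}$.
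A \emph{line} is the set of points in a totally isotropic plane.
Since $V$ has no totally isotropic subspace of dimension $3$, we have the following facts, which we use freely.
\begin{itemize}
\item A set of pairwise coherent points lies in a line. Distinct coherent points $p,r$ lie on a unique line $\ell_{p,r}$, and $\ell_{p,r}=\cC_p\cap\cC_r$.
\item A point outside a line is coherent to exactly one point of that line.
\item Coherent points $p,r\in\cC_c\setminus\{c\}$ satisfy $\ell_{c,p}=\ell_{c,r}$.
\end{itemize}

\subsection{Coordinates}
Put $v=(0,\dots,0,1)$ and $S=\{e\in\cM: q(e)=0,\ e_n=1\}$. This is a sphere of dimension $n-2$, and $\ip ef>0$ for distinct $e,f\in S$.
Identify $x\in\cM$ with $[x,1,q(x)]$. Then $\cM$ is open and dense in $\oM$, and the remaining points are
\[
\oi=[0,0,1]\qquad\text{and}\qquad \omega(e,s)=[e,0,2s]\quad(e\in S,\ s\in\bR).
\]
They form the cone $\cC_\oi$. For $x,y\in\cM$ we have
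\begin{gather*}
x\sim y\iff q(x-y)=0,\qquad x\sim\omega(e,s)\iff\ip xe=s,\\
\omega(e,s)\sim\omega(f,t)\iff e=f.
\end{gather*}
Hence the lines are the sets
\[
\ell(x,e)=(x+\bR e)\cup\{\omega(e,\ip xe)\},\qquad L_e=\{\omega(e,s):s\in\bR\}\cup\{\oi\},
\]
where $x\in\cM$ and $e\in S$.
For $n=4$, the space $\oM$ is identified with the compactification $\overline{H_2}$ of the hermitian matrices in \cite[Subsection 2.3]{MS}.

\section{Basic tools}\label{basic}

\subsection{Automorphisms}
A \emph{standard automorphism} of $\oM$ is a map induced by a linear isometry of $V$. It is analytic, and it preserves coherency in both directions.
The isometries
\[
(x,h,k)\mapsto(cQx,h,c^2k)/c,\qquad (x,h,k)\mapsto(x+ha,\,h,\,k+2\ip xa+hq(a))
\]
show that every similarity extends to a standard automorphism fixing $\oi$. The translation by $a$, written $p\mapsto p+a$, sends $\omega(e,s)$ to $\omega(e,s+\ip ae)$.
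Exchanging $h$ and $k$ gives the \emph{inversion} $\iota$, with $\iota(0)=\oi$ and $\iota(x)=x/q(x)$ when $q(x)\ne0$.

\begin{lemma}\label{auto}
Every point of $\oM$ can be moved to $\oi$ by translations and inversions. A standard automorphism fixing $\oi$ is a similarity.
\end{lemma}
\begin{proof}
Given $p$, choose $a\in\cM$ with $a\not\sim p$. Then $b=\iota(p-a)$ is not coherent to $\oi$, so $b\in\cM$, and $\iota(b-b)=\oi$.
If a standard automorphism fixes $\oi$, then after a translation it also fixes $0$. The underlying isometry then preserves the last two coordinate axes and their orthogonal complement $\cM$. So it has the first of the two forms displayed above, up to sign.
\end{proof}

Thus the standard automorphisms are generated by the similarities and $\iota$, in agreement with the definition in \cite{MS}.

\subsection{Intervals and the closed cone}
Let
\[
K=\{x\in\cM: q(x)\geq0,\ x_n\geq0\}=\{x\in\cM:\ip xe\geq0\text{ for all }e\in S\}.
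\]
Write $x\leq y$ if $y-x\in K$, and $x<y$ if $y-x$ is interior to $K$. For $a<b$ put $[a,b]=\{x:a\leq x\leq b\}$.
We record three immediate properties of a vector $d\in\cM$.
\begin{itemize}
\item If $q(d)=0$ and $\ip de>0$ for some $e\in S$, then $d$ is a positive multiple of an element of $S$.
\item If $e\in S$ and $\ip de>0$, then $d+te\in K$ for all large $t$.
\item If $q(d)<0$, then $\ip d\cdot$ takes both signs on $S$, and $S\cap d^\perp$ is a sphere of dimension $n-3$ which spans $d^\perp$.
\end{itemize}
The closure of $K$ in $\oM$ is
\[
\oK=\{[x,h,k]\in\oM: x\in K,\ h,k\geq0\}=K\cup\{\omega(e,s):e\in S,\ s\geq0\}\cup\{\oi\}.
\]
An image of $\oK$ under a standard automorphism will be called a \emph{diamond}.

\begin{lemma}\label{interval}
If $a<b$, then $[a,b]$ is a diamond.
\end{lemma}
\begin{proof}
Some similarity maps $[0,v]$ onto $[a,b]$, so we consider $[0,v]$.
Every $x\in\cM$ can be written as $(se+tf)/2$ with $e,f\in S$ and $e+f=2v$. Then $q(x)=st$. Moreover, $x\geq0$ means $s,t\geq0$, $x\geq v$ means $s,t\geq1$, and $x\leq v$ means $s,t\leq1$.
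The inversion replaces $(s,t)$ by $(1/t,1/s)$. Hence $\iota(K+v)=\{x:0<x\leq v\}$, and taking closures gives $\iota(\oK+v)=[0,v]$.
\end{proof}

For $e\in S$ and $s\geq0$, put $H(e,s)=\{x\in K:\ip xe=s\}$. This is the set of points of $K$ coherent to $\omega(e,s)$, and it contains $sv$.

\begin{lemma}\label{cone}
Let $e\in S$ and $s\geq0$.
\begin{enumerate}
\item Every $x\in K$ equals $te+uf$ for some $t,u\geq0$ and $f\in S\setminus\{e\}$.
\item Every $p\in\oK\setminus L_e$ is coherent to a point of $H(e,s)$.
\item If $x,y\in K$ and $x\not\sim y$, then $K\cap\cC_x\cap\cC_y$ is infinite.
\item If $p,r\in\oK$ and $p\not\sim r$, then $\oK\cap\cC_p\cap\cC_r$ has at least two points.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\ip xe=0$, then $x$ is a multiple of $e$. Otherwise take $t=q(x)/(2\ip xe)$, so that $q(x-te)=0$ and $\ip{x-te}e>0$.

(2) The point $p$ lies on a line $\ell(te,f)$ with $t\geq0$ and $f\neq e$. This follows from (1) if $p\in K$, and is clear if $p=\omega(f,\cdot)$. That line contains $te+sf/\ip ef\in H(e,s)$.

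(3) Put $d=y-x$. Exchanging $x$ and $y$ if necessary, we have $d>0$ or $q(d)<0$. In either case $t=q(d)/(2\ip df)$ is defined and positive for infinitely many $f\in S$, and then $x+tf\in K\cap\cC_x\cap\cC_y$.

(4) By (3) we may assume $r\notin K$. If $r=\oi$, take the points $\omega(f,\ip pf)$, $f\in S$. If $r=\omega(e,s)$, take the point given by (2) and the point of $L_e$ coherent to $p$.
\end{proof}

\subsection{Cross ratios}

\begin{lemma}\label{cross}
Let $S$ be the disjoint union of sets $S_1$ and $S_2$, each with at least two points. Then the set of numbers
\[
[e_1,e_2;f_1,f_2]=\frac{\ip{e_1}{f_1}\ip{e_2}{f_2}}{\ip{e_2}{f_1}\ip{e_1}{f_2}},\qquad e_1,e_2\in S_1,\quad f_1,f_2\in S_2,
\]
contains a nonempty open interval.
\end{lemma}
\begin{proof}
Fix distinct $e_1,e_2\in S_1$ and distinct $f_1,f_2\in S_2$. For $r>0$ put $d_r=e_1-re_2$. Since $q(d_r)<0$ and $n\geq4$, the sphere $\Sigma_r=S\cap d_r^\perp$ is connected.
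The plane spanned by $f_1,f_2$ contains no third point of $S$, so it contains $d_r$ for at most one $r$. We discard this value of $r$.

If $f\in\Sigma_r\cap S_2$, then $[e_1,e_2;f,f_2]=r\ip{e_2}{f_2}/\ip{e_1}{f_2}$. So we are done if every $\Sigma_r$ meets $S_2$.
Otherwise $\Sigma_r\subset S_1$ for some $r$. Suppose that $\ip e{f_1}/\ip e{f_2}$ has a constant value $u$ for $e\in\Sigma_r$. Then the nonzero vector $f_1-uf_2$ is orthogonal to $d_r^\perp$, and hence is a multiple of $d_r$, which we excluded.
Therefore $e\mapsto[e,e_2;f_1,f_2]$ is a nonconstant continuous function on $\Sigma_r$, and its range contains an open interval.
\end{proof}

\part{The main theorems and their proofs}

\section{Standard and degenerate coherency preservers}\label{results}

\subsection{Statements}
Let $\cA\subset\oM$. A map $\varphi\colon\cA\to\oM$ is a \emph{coherency preserver} if $p\sim r$ implies $\varphi(p)\sim\varphi(r)$. When $\varphi$ is understood, we write $p'$ for $\varphi(p)$.

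\begin{definition}
A coherency preserver $\varphi\colon\cA\to\oM$ is \emph{standard} if it is the restriction of a standard automorphism.
It is of \emph{type $(\cC)$} if $\varphi(\cA\setminus\{a\})\subset\cC_c$ for some points $a\in\cA$ and $c\in\oM$.
It is of \emph{type $(\ell)$} if $\varphi(\cA\setminus\ell)\subset m$ for some lines $\ell$ and $m$.
It is \emph{degenerate} if it is of one of these two types.
\end{definition}

In \cite{MS} the vertex $c$ is required to belong to $\varphi(\cA)$. The next lemma shows that this makes no difference on the sets for which we assert degeneracy.

\begin{lemma}\label{vertex}
Let $\cA$ be a diamond, or the union of an increasing sequence of diamonds. If $\varphi\colon\cA\to\oM$ is of type $(\cC)$, then $c$ can be chosen in $\varphi(\cA)$.
\end{lemma}
\begin{proof}
If the points of $\varphi(\cA\setminus\{a\})$ are pairwise coherent, any of them will do. Otherwise take $p,r\ne a$ with $p'\not\sim r'$. By Lemma \ref{cone}(4), some $z\in\cA\setminus\{a\}$ is coherent to $p$ and $r$. Then $z'=c$, since otherwise $p'$ and $r'$ would both lie on $\ell_{c,z'}$.
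\end{proof}

Three pairwise non-coherent points are in \emph{timelike position} if no point is coherent to all three. For $n=4$, the following are the two main results of \cite{MS}.

\begin{theorema}
Let $\cU\subset\oM$ be open and connected, and let $\varphi\colon\cU\to\oM$ be a coherency preserver. Suppose that $x<y<z$ are events such that $[x,z]\subset\cU$ and $x',y',z'$ are in timelike position. Then $\varphi$ is standard.
\end{theorema}

\begin{theoremb}
A coherency preserver defined on a diamond, in particular on an interval $[a,b]$ with $a<b$, is standard or degenerate.
\end{theoremb}

\subsection{Consequences of Theorem B}
Here we take Theorem B for granted. Its proof, in Section \ref{closed}, uses nothing from this subsection.

\begin{lemma}\label{spread}
Suppose that a coherency preserver $\varphi$ on a diamond $D$ agrees with a standard automorphism $\psi$ on a set with nonempty interior. Then $\varphi=\psi$ on $D$.
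\end{lemma}
\begin{proof}
Cones and lines are nowhere dense, so the range of a degenerate preserver has empty interior. Thus $\varphi$ is standard. By analyticity, two standard automorphisms that agree on a nonempty open set are equal.
\end{proof}

\begin{theorem}\label{local}
A coherency preserver $\varphi$ on a connected open set $\cU\subset\oM$ is either standard, or degenerate on every diamond contained in $\cU$.
\end{theorem}
\begin{proof}
Suppose that $\varphi$ agrees with a standard automorphism $\psi$ on some diamond. Then the interior $O$ of $\{p\in\cU:p'=\psi(p)\}$ is nonempty.
By Lemmas \ref{auto} and \ref{interval}, each point of $\cU$ has a neighborhood in $\cU$ which is a diamond. Lemma \ref{spread} therefore shows that $O$ is closed in $\cU$, so $O=\cU$.
\end{proof}

\begin{theorem}\label{union}
Let $\cA$ be the union of diamonds $D_1\subset D_2\subset\cdots$. Then every coherency preserver $\varphi\colon\cA\to\oM$ is standard or degenerate.
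\end{theorem}

This applies to $\cM=\bigcup_k[-kv,kv]$, to $\oM=\bigcup_k(\oK-kv)$, and to the open intervals $\{x:a<x<b\}$, $\{x:a<x\}$, and $\{x:x<b\}$.

\begin{proof}
If $\varphi$ is standard on some $D_k$, it is standard on $\cA$ by Lemma \ref{spread}. Otherwise, after passing to a subsequence, it is degenerate of the same type on all $D_k$.

Suppose that $\varphi(D_k\setminus\{a_k\})\subset\cC_{c_k}$. By compactness we may assume that $a_k\to a$ and $c_k\to c$. If $p\in\cA\setminus\{a\}$, then $p\in D_k\setminus\{a_k\}$ for large $k$, so $p'\sim c$. Hence $\varphi$ is of type $(\cC)$.

Suppose that $\varphi(D_k\setminus\ell_k)\subset m_k$. The lines form a closed subset of a Grassmannian, so we may assume that $\ell_k\to\ell$ and $m_k\to m$. If $p\in\cA\setminus\ell$, then $p\in D_k\setminus\ell_k$ for large $k$, so $p'\in m$. Hence $\varphi$ is of type $(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
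Apply Theorem \ref{union} to $\phi$. Suppose that $\phi$ extends to a standard automorphism. The preimage of $\oi$ is coherent to no point of $\cM$, so it is $\oi$, and Lemma \ref{auto} gives (1).
If $\phi$ is of type $(\cC)$, the vertex can be taken in $\cM$ by Lemma \ref{vertex}, which gives (2).
Type $(\ell)$ gives (3), because a line meets $\cM$ in a lightlike line or not at all.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{local}, it suffices to show that $\varphi$ is not degenerate on $[x,z]$. It is not of type $(\ell)$, because two lines cannot cover three pairwise non-coherent points.

Suppose that $\varphi([x,z]\setminus\{a\})\subset\cC_c$. Since $x',y',z'$ are in timelike position, $a$ is one of $x,y,z$, and $a'\not\sim c$. Call the other two events $b_1$ and $b_2$, and fix $e\in S$.
Lemma \ref{cone}(1), applied to $\pm(b_j-a)$, gives a point $w_j\in[x,z]\cap(a+\bR e)$ coherent to $b_j$. As $a\not\sim b_j$, we have $w_j\ne a$.
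Now $b_1'\sim w_1'\sim w_2'\sim b_2'$. These four points lie in $\cC_c$, and none of them is $c$, because $w_j'\sim a'$ and $b_1'\not\sim b_2'$. So they lie on one line through $c$, contradicting $b_1'\not\sim b_2'$.
\end{proof}

\subsection{A counterexample in dimension three}
The following construction is modeled on the colorings of planes by valuations in \cite{Mo}, \cite{CV}, and \cite{HaS}. It is not used elsewhere in the paper.

\begin{example}\label{three}
Let $|\cdot|$ be a non-archimedean absolute value on $\bR$ extending the $2$-adic absolute value of $\mathbb{Q}$. Such extensions exist by the axiom of choice, see \cite{Mo}.
Choose coordinates $x=(u,w,y)$ on $\cM_3$ in which $q(x)=uw-y^2$. Let $\mu$ be the largest of the numbers
\[
1,\quad |w|,\quad |u|,\quad |q(x)|.
\]
Give $x$ the color $1$, $2$, $3$, or $4$ according to the first position in this list at which $\mu$ occurs.
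From $y^2=uw-q(x)$ we get $|y|\leq\mu$, with strict inequality for the colors $3$ and $4$. For a second event $x_1=(u_1,w_1,y_1)$, with maximum $\mu_1$, consider
\[
q(x-x_1)=q(x)+q(x_1)-uw_1-wu_1+2yy_1.
\]
If $x,x_1$ have colors $1,4$, then $|q(x_1)|=\mu\mu_1$. If they have colors $2,3$, then $|wu_1|=\mu\mu_1$. In both cases the other four terms have smaller absolute value, so $q(x-x_1)\neq0$.

Let $\phi$ send the events of colors $1,2,3,4$ to
\[
(0,0,0),\quad(0,1,0),\quad(1,0,0),\quad(1,1,0),
\]
respectively. The only non-lightlike pairs among these values belong to the colors $1,4$ and $2,3$. Hence $\phi$ preserves lightlikeness, and it is clearly not a similarity.

Each color contains two events that are not lightlike. With $y=0$, one can take for $(u,w)$ the pairs
\[
(0,0),(1,1);\qquad(0,\tfrac12),(1,\tfrac14);\qquad(\tfrac12,0),(\tfrac14,1);\qquad(\tfrac12,\tfrac12),(\tfrac14,\tfrac14).
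\]
So $\phi$ takes all four values outside any given point or lightlike line. These values lie in no light cone, since its vertex would be on both of the disjoint lines $\{(0,t,0)\}$ and $\{(1,t,0)\}$. In particular, they lie in no lightlike line. Thus none of the conclusions of Theorem \ref{main} holds.
\end{example}

\section{Coherency preservers on the closed cone}\label{closed}

We now prove Theorem B. Composing with standard automorphisms, we may assume that $\varphi\colon\oK\to\oM$ is a coherency preserver with $\varphi(\oi)=\oi$. Put
\[
N=\{x\in K:x'\in\cM\}.
\]
Then $\varphi(\oK\setminus N)\subset\cC_\oi$, so $\varphi$ is of type $(\cC)$ if $N$ has at most one point. We assume from now on that $N$ has at least two points.

\begin{claim}\label{dir}
There is a map $\sigma\colon S\to S$, $e\mapsto\te$, such that for all $e\in S$ and $x\in N$,
\begin{gather*}
\varphi(\oK\cap L_e)\subset L_\te,\qquad \varphi(\oK\cap\ell(x,e))\subset\ell(x',\te),\\
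\omega(e,\ip xe)'=\omega(\te,\ip{x'}\te).
\end{gather*}
\end{claim}
\begin{proof}
Let $w=\omega(e,\ip xe)$. Since $w'$ is coherent to $x'$ and $\oi$, it equals $\omega(f,\ip{x'}f)$ for some $f\in S$.
It follows that $\varphi(\oK\cap L_e)\subset\ell_{w',\oi}=L_f$ and $\varphi(\oK\cap\ell(x,e))\subset\ell_{x',w'}=\ell(x',f)$.
The set $\varphi(\oK\cap L_e)$ has at least two points and so lies in only one line. Hence $f$ does not depend on $x$.
\end{proof}

\subsection{The case where $\sigma$ is constant off one direction}
Suppose that $\sigma$ is constant on $S\setminus\{e\}$ for some $e\in S$. Then there is a line $m$ through $\oi$ with $\varphi(\oK\cap L_f)\subset m$ for all $f\neq e$.
Let
\[
R=\{x\in K:x'\notin m\}\supset N.
\]
For $x\in R$, let $\pi(x)$ be the point of $m$ coherent to $x'$.

\begin{claim}\label{proj}
If $x,y\in R$ and $x-y\notin\bR e$, then $\pi(x)=\pi(y)$.
\end{claim}
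\begin{proof}
If $x\sim y$, then $\ell_{x,y}$ contains a point $w=\omega(f,\ip xf)$ with $f\ne e$. Since $w'\in m$, we get $\pi(x)=w'=\pi(y)$.

Let $x\not\sim y$. Each of the lines $\ell(x,e)$ and $\ell(y,e)$ contains just one point of $\cC_x\cap\cC_y$. By Lemma \ref{cone}(3), there is $z\in K\cap\cC_x\cap\cC_y$ on neither line.
If $z'\in m$, then $\pi(x)=z'=\pi(y)$. If $z\in R$, then $\pi(x)=\pi(z)=\pi(y)$ by the first paragraph.
\end{proof}

\begin{claim}
If $\pi$ is not constant, then $\varphi$ is of type $(\ell)$.
\end{claim}
\begin{proof}
Choose $x,y\in R$ with $\pi(x)\neq\pi(y)$ and $\pi(x)\neq\oi$. At any point of $R$, the value of $\pi$ differs from $\pi(x)$ or from $\pi(y)$. So Claim \ref{proj} gives $R\subset\ell:=\ell(x,e)$.

To prove $\varphi(\oK\setminus\ell)\subset m$, it remains to consider the points $w=\omega(e,s)\in\oK$ with $s\neq\ip xe$.
By Lemma \ref{cone}(2), some $z\in H(e,s)$ is coherent to $x$. As $z\notin\ell$, we have $z'\in m$, so $z'=\pi(x)$. Thus $w'$ is coherent to the distinct points $\pi(x)$ and $\oi$ of $m$, and therefore lies on $m$.
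\end{proof}

\begin{claim}
If $\pi$ has a constant value $c$, then $\varphi$ is degenerate.
\end{claim}
\begin{proof}
We have $\varphi(\oK\setminus L_e)\subset\cC_c$ and $\oi\in\cC_c$. Either $\varphi$ is of type $(\cC)$, or there are $0\leq s<t$ such that neither $\omega(e,s)'$ nor $\omega(e,t)'$ is coherent to $c$.
In the latter case, $\varphi$ maps $H(e,s)\cup H(e,t)$ into $\cC_c\setminus\{c\}$.

Let $x\in H(e,s)$ and $y\in H(e,t)$. Since $\ip{y-x}e>0$, there is $z\in y+\bR e$ with $q(z-x)=0$. From $\ip{z-x}e>0$ we get $z\geq x$, so $z\in H(e,t)$.
The chain $x\sim z\sim y$ shows that $\ell_{c,x'}=\ell_{c,y'}$. As $x$ and $y$ were arbitrary, this line $m_1$ does not depend on them, and $\varphi(H(e,t))\subset m_1\setminus\{c\}$.

By Lemma \ref{cone}(2), the image of any point of $\oK\setminus L_e$ is coherent to a point of $m_1\setminus\{c\}$. It is also coherent to $c$, so it lies on $m_1$. Thus $\varphi$ is of type $(\ell)$.
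\end{proof}

\subsection{The remaining case}
Now suppose that $\sigma$ is nonconstant on $S\setminus\{e\}$ for every $e\in S$.
Then there is a partition $S=S_1\cup S_2$ such that each part has at least two points and $\sigma(S_1)\cap\sigma(S_2)=\emptyset$.
Indeed, let $S_1$ be a fiber of $\sigma$ with at least two points, or any pair of points if $\sigma$ is injective.

\begin{lemma}\label{key}
For each $a\in N$, one of the following holds.
\begin{enumerate}
\item $\omega(e,s)'=\oi$ whenever $e\in S$ and $s>\ip ae$.
\item There is a linear map $T$, either zero or a similarity, such that $(a+x)'=a'+Tx$ for all $x\in K$.
\end{enumerate}
\end{lemma}

To prove the lemma, replace $\varphi$ by the map $p\mapsto\varphi(p+a)-a'$ on $\oK$. This does not change $\sigma$, so we may assume $a=a'=0$.
By Claim \ref{dir}, there are functions $\alpha_e,\beta_e\colon(0,\infty)\to\bR\cup\{\infty\}$ such that
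\[
(te)'=\alpha_e(t)\,\te,\qquad \omega(e,s)'=\omega(\te,\beta_e(s)).
\]
Here $\infty\,\te$ means $\omega(\te,0)$, and $\omega(\te,\infty)$ means $\oi$.
For $e\neq f$ and $t>0$ we have $te\sim\omega(f,t\ip ef)$. The coherency of the images says that
\begin{align}
&\beta_f(t\ip ef)=\alpha_e(t)\ip\te\tf &&\text{if }\te\neq\tf,\label{rel}\\
&\alpha_e(t)=\infty\quad\text{or}\quad\beta_f(t\ip ef)=0&&\text{if }\te=\tf.\label{rel2}
\end{align}
In \eqref{rel}, both sides may be $\infty$.
Define $\tau(0)=0$, $\tau(\infty)=2$, and $\tau(t)=1$ for $t\in\bR\setminus\{0\}$. Put $A_e=\tau\circ\alpha_e$ and $B_e=\tau\circ\beta_e$. Then \eqref{rel} and \eqref{rel2} give
\begin{equation}\label{ineq}
A_e(t)\geq B_f(t\ip ef)\quad\text{for }e\neq f,\quad\text{with equality if }\te\neq\tf.
\end{equation}

\begin{claim}
All the functions $A_e$ and $B_e$, $e\in S$, are equal to one constant $k$.
\end{claim}
\begin{proof}
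By \eqref{ineq}, the functions $A_e$ ($e\in S_1$) and $B_f$ ($f\in S_2$) differ only by rescalings of the variable. So the multiplicative group
\[
\Lambda=\{\lambda>0:F(\lambda t)=F(t)\text{ for all }t>0\}
\]
is the same for each function $F$ among them. For $e_1,e_2\in S_1$ and $f_1,f_2\in S_2$, passing through $B_{f_1}$ and then through $B_{f_2}$ gives
\[
A_{e_1}(t)=A_{e_2}\Bigl(t\,\frac{\ip{e_1}{f_1}}{\ip{e_2}{f_1}}\Bigr)=A_{e_1}\bigl(t\,[e_1,e_2;f_1,f_2]\bigr).
\]
By Lemma \ref{cross}, $\Lambda$ contains an open interval. Hence $\Lambda=(0,\infty)$, and these functions are all equal to a constant $k_1$.
Symmetrically, the functions $A_f$ ($f\in S_2$) and $B_e$ ($e\in S_1$) are all equal to a constant $k_2$.
Applying \eqref{ineq} to two points of $S_1$ gives $k_1\geq k_2$, and applying it to two points of $S_2$ gives $k_2\geq k_1$.
\end{proof}

If $k=2$, we have (1). The next two claims finish the proof of Lemma \ref{key}.

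\begin{claim}
If $k=0$, then $x'=0$ for all $x\in K$.
\end{claim}
\begin{proof}
Let $e\in S$. By Lemma \ref{cone}(1), $x$ lies on a line $\ell(uf,e)$ with $u\geq0$ and $f\in S$. Since $(uf)'=0$, Claim \ref{dir} gives $x'\in\ell(0,\te)$. This holds for all $e$, and $\sigma$ is not constant, so $x'=0$.
\end{proof}

\begin{claim}
If $k=1$, then $\varphi$ agrees on $K$ with a linear similarity.
\end{claim}
\begin{proof}
All values of $\alpha_e$ and $\beta_e$ are nonzero real numbers, so $\sigma$ is injective by \eqref{rel2}.
Let $f\neq g$ in $S$, and let $t,u\geq0$. By Claim \ref{dir}, the image of $tf+ug$ lies on the two distinct lines $\ell((tf)',\tg)$ and $\ell((ug)',\tf)$. Therefore
\begin{equation}\label{add}
(tf+ug)'=(tf)'+(ug)'.
\end{equation}
In particular, $N=K$. With $\beta_e(0)=0$, Claim \ref{dir} now gives
\begin{equation}\label{pair}
\ip{x'}\te=\beta_e(\ip xe),\qquad x\in K,\ e\in S.
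\end{equation}
Taking $f,g\neq e$ in \eqref{add} and pairing with $\te$, we see that $\beta_e$ is additive on $[0,\infty)$.

Next let $f\neq g$ and $t,u>0$. Since $q(tf-ug)<0$, some $e\in S$ satisfies $t\ip fe=u\ip ge$, and necessarily $e\neq f,g$. By \eqref{rel},
\[
\alpha_f(t)\ip\tf\te=\alpha_g(u)\ip\tg\te.
\]
So all values of all the functions $\alpha_f$ have the same sign. By \eqref{rel}, the values of each $\beta_e$ on $(0,\infty)$ have this sign too. Thus $\beta_e$ is additive and monotone, and hence $\beta_e(s)=s\beta_e(1)$.

Multiplying \eqref{pair} by $\alpha_e(1)$, we obtain $\ip{x'}{e'}=\mu_e\ip xe$, where $\mu_e=\alpha_e(1)\beta_e(1)>0$. Taking $x\in S\setminus\{e\}$ and using the symmetry of the form, we find that $\mu_e=\mu$ does not depend on $e$.
Choose a basis $e_1,\dots,e_n$ of $\cM$ inside $S$, and define a linear map by $Te_i=e_i'$. It multiplies the form by $\mu$, so it is a similarity. For $x\in K$ we have $\ip{x'-Tx}{Te_i}=0$ for all $i$, so $x'=Tx$.
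\end{proof}

We return to the original map $\varphi$. If (1) of Lemma \ref{key} holds for $a\in N$, then for every $e\in S$, Claim \ref{dir} shows that $\ip ae$ is the largest $s$ with $\omega(e,s)'\neq\oi$. This determines $a$.
Since $N$ has at least two points, (2) holds for some $a\in N$. For this $a$, put $\psi(x)=a'+T(x-a)$.

\begin{claim}
We have $\varphi=\psi$ on $K$.
\end{claim}
\begin{proof}
Let $G=\{x\in K:x'=\psi(x)\}$, so that $a+K\subset G\subset N$. Note that $Tf=(a+f)'-a'\in\bR\tf$ for every $f\in S$.
If $y\in K$ and $\ell(y,f)$ contains a point $z\in G$, then Claim \ref{dir} gives $y'\in\ell(\psi(z),\tf)=\ell(\psi(y),\tf)$. Consequently,
\begin{equation}\label{two}
y\in K\text{ belongs to }G\text{ if }\ell(y,f)\text{ and }\ell(y,g)\text{ meet }G\text{ for some }f,g\text{ with }\tf\neq\tg.
\end{equation}

Let $y\in K$ and $e\in S$. Choose $f,g\in S\setminus\{e\}$ with $\tf\neq\tg$. For large $t$, the point $z=y+te$ satisfies $\ip{z-a}f>0$ and $\ip{z-a}g>0$. Then $\ell(z,f)$ and $\ell(z,g)$ both meet $a+K$, so $z\in G$ by \eqref{two}.
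Thus every line through $y$ meets $G$, and a second application of \eqref{two} gives $y\in G$.
\end{proof}

Suppose that $T=0$. Every point of $\oK\setminus\{\oi\}$ is coherent to a point of $K$, so $\varphi(\oK\setminus\{\oi\})\subset\cC_{a'}$, and $\varphi$ is of type $(\cC)$.

Suppose that $T$ is a similarity, and extend $\psi$ to a standard automorphism. Then $\psi^{-1}\circ\varphi$ fixes every point of $K\cup\{\oi\}$. It also fixes $\omega(e,s)$ for $s\geq0$, because this is the only point coherent to $sv$, $sv+e$, and $\oi$. So $\varphi$ is standard.
The proof of Theorem B is complete. \qed

\begin{thebibliography}{HaS}

\bibitem[Al]{Al}
A.~D. Alexandrov, \emph{A contribution to chronogeometry}, Canad. J. Math. \textbf{19} (1967), 1119--1128.

\bibitem[BK]{BK}
R.~B\"odi and L.~Kramer, \emph{On homomorphisms between generalized polygons}, Geom. Dedicata \textbf{58} (1995), 1--14.

\bibitem[CV]{CV}
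D.~S. Carter and A.~Vogt, \emph{Collinearity-preserving functions between Desarguesian planes}, Mem. Amer. Math. Soc. \textbf{27} (1980), no.~235.

\bibitem[HaS]{HaS}
A.~W. Hales and E.~G. Straus, \emph{Projective colorings}, Pacific J. Math. \textbf{99} (1982), 31--43.

\bibitem[HS]{HS}
W.-l. Huang and P.~\v{S}emrl, \emph{Adjacency preserving maps on hermitian matrices}, Canad. J. Math. \textbf{60} (2008), 1050--1066.

\bibitem[Mo]{Mo}
P.~Monsky, \emph{On dividing a square into triangles}, Amer. Math. Monthly \textbf{77} (1970), 161--164.

\bibitem[MS]{MS}
M.~Mori and P.~\v{S}emrl, \emph{Optimal version of the fundamental theorem of chronogeometry}, arXiv:2406.18874.

\bibitem[SS]{SS}
C.~de Seguins Pazzis and P.~\v{S}emrl, \emph{Continuous space-time transformations}, arXiv:1502.01149.

\bibitem[Ze]{Ze}
E.~C. Zeeman, \emph{Causality implies the Lorentz group}, J. Math. Phys. \textbf{5} (1964), 490--493.

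\end{thebibliography}

\end{document}
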